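\documentclass{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[letterpaper,margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{introA}{Theorem~\ref{th:rank2}}
\newtheorem*{introB}{Theorem~\ref{th:dihedral}}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\numberwithin{equation}{section}

\let\leq\leqslant
\let\geq\geqslant

\newcommand{\StMod}[1]{\mathsf{StMod}(#1)}
\newcommand{\stmod}[1]{\mathsf{stmod}(#1)}
\newcommand{\gel}{\mathrm{gel}}
\newcommand{\gl}{\mathrm{gl}}
\newcommand{\soc}{\mathrm{soc}}
\newcommand{\iso}{\cong}
\newcommand{\dfn}[1]{\textbf{#1}}

\begin{document}

\title{Ghost numbers of group algebras without classification theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ghost number of a group algebra measures how far Tate cohomology is from
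being faithful on the stable module category.
Christensen and Wang showed that it is $3$ for $C_3 \times C_3$, and more
generally at most $p^r+p^s-3$ for $C_{p^r} \times C_{p^s}$ when $p^r,p^s \geq 3$,
by a case analysis based on a classification of indecomposable modules.
We give a short proof with no classification and no cases:
a long composite of ghosts is the sum of two chain maps of complete resolutions,
each of which vanishes in some degree.
We also remove the classification of string and band modules from their
computation for dihedral $2$-groups.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A map between modular representations of a finite group can induce zero in
Tate cohomology without factoring through a projective module.
Maps that induce zero are known as \dfn{ghosts}, and one would like to know
how many of them must be composed to force such a factorization.

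Throughout, $G$ is a non-trivial finite $p$-group and $k$ is a field of characteristic $p$.
The \dfn{ghost number} of $kG$, introduced by Chebolu, Christensen and
Min\'a\v{c}~\cite{CCM}, is the least $n$ for which all composites of $n$ ghosts
between finitely generated modules are stably trivial.
Allowing every module after the first to be infinitely generated gives the
\dfn{generating number}, which is at least as large.
The analogue of Freyd's generating hypothesis asks for the ghost number to be $1$,
and this happens only for $C_2$ and $C_3$~\cite{BCCM}.

Christensen and Wang~\cite{CW} computed these invariants for $C_3 \times C_3$,
as part of a result on abelian groups of rank two.
Our main purpose is to give a simpler proof of their theorem, in its general form.

\begin{introA}
Suppose that $a,b \geq 3$ are powers of $p$ and that $G = C_a \times C_b$.
Then every composite of $a+b-3$ ghosts between arbitrary $kG$-modules is stably trivial, and
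\[
 \lfloor a/2 \rfloor + b - 1 \leq \text{ghost number of } kG
 \leq \text{generating number of } kG \leq a+b-3 .
\]
Thus both numbers equal $b$ if $a=3$, and $b+1$ if $a=4$.
For $C_3 \times C_3$, both are $3$.
\end{introA}

We also simplify the proof of the other principal computation in~\cite{CW}.

\begin{introB}
Suppose that $p=2$ and that $q \geq 1$ is a power of $2$.
For the dihedral group $D_{4q}$ of order $4q$, the ghost number and
the generating number of $kD_{4q}$ both equal $q+1$.
\end{introB}

The difficulty in both theorems lies in the upper bound, and the only earlier
proofs we know of are the original ones.
For $C_3 \times C_3$, the argument of~\cite[Section~4.7]{CW} decomposes the top
two radical layers of a module using what amounts to Kronecker's classification
of matrix pencils. It then excludes certain shapes by a socle calculation and treats
four kinds of summand separately.
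The changes needed for other $a$ and $b$ are indicated in a remark.
For $D_{4q}$, the argument of~\cite[Section~4.6]{CW} uses the classification of
all indecomposable modules as strings and bands.
The closest later work is that of Altunbulak Aksu and Green~\cite{AG}, who show
that $kQ_8$ has ghost number $3$, again by going through Kronecker's list.

Our proof of Theorem~\ref{th:rank2} works with resolutions in place of modules.
Write $J$ for the radical of $kG$.
A ghost is a chain map of minimal complete resolutions with entries in $J$,
so a composite $\phi$ of $a+b-3$ ghosts has entries in $J^{a+b-3}$.
These entries annihilate $J^2$, so $\phi$ sees only the linear part of the differential.
The linear part splits into a complex bounded below and a complex bounded above.
This writes $\phi$ as a sum of two chain maps that each vanish in some degree,
and such chain maps are stably trivial.

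\medskip

Here is how the paper is arranged, and what it takes from earlier work.
Section~\ref{se:background} collects standard facts about lengths and complete resolutions.
Section~\ref{ss:lower} proves one lower bound that serves for both theorems.
The modules and ghosts used there come from~\cite[Sections~4.3 and~4.5]{CW},
and we only shorten the verification.
Section~\ref{ss:rank2} contains the new argument just described.
It uses the familiar correspondence between linear complexes and modules over
an exterior algebra~\cite{BGG,EFS}, in a case simple enough to do by hand.
Section~\ref{ss:dihedral} treats dihedral groups.
There we keep the plan of Christensen and Wang, which is to enlarge a module by
trivial modules, divide by the socle, and estimate the lengths of the resulting
uniserial modules.
The new step is a formula for the enlargement inside the injective hull
(the setting also used in~\cite{AG}), which makes the classification unnecessary.
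No result of~\cite{CW} is assumed in the proofs.

\medskip

We do not narrow the gap that remains in Theorem~\ref{th:rank2} when $a,b \geq 5$.
The smallest case is the following.

\begin{question}
In characteristic $5$, is the ghost number of $k(C_5 \times C_5)$ equal to $6$ or to $7$?
\end{question}

\section{Ghosts and complete resolutions}\label{se:background}

This section fixes notation and translates ghosts into chain maps.

\subsection{The stable module category}\label{ss:stmod}

General references are~\cite{Benson,Carlson}.
Put $A = kG$, and let $J$ be its radical, which is the augmentation ideal.
The algebra $A$ is local, its socle is spanned by the norm element
$\sum_{g \in G} g$, and the projective, injective and free $A$-modules coincide.
The \dfn{radical length} of a module $M$ is the least $l$ with $J^l M = 0$.
Every module is the direct sum of a free module and a \dfn{projective-free} one,
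meaning one with no non-zero projective summand.
If $M$ is projective-free with injective hull $I$, then $M \subseteq JI$,
because an element outside $JI$ generates a free submodule.

A map is \dfn{stably trivial} if it factors through a projective.
Dividing out these maps gives the triangulated category $\StMod{kG}$,
whose desuspension is the syzygy functor $\Omega$.
The finitely generated modules form the subcategory $\stmod{kG}$, which for a
$p$-group is the thick subcategory generated by $k$.
The Tate cohomology group $\hat{H}^n(G,M)$ consists of the stable maps $\Omega^n k \to M$.
Hence a map is a ghost exactly when its composite with every map from every
$\Omega^n k$ is stably trivial.

For $M$ in $\stmod{kG}$, the \dfn{generating length} $\gel(M)$ is the least $n$
such that all composites of $n$ ghosts in $\StMod{kG}$ with domain $M$ are stably trivial.
Using only ghosts in $\stmod{kG}$ gives the \dfn{ghost length} $\gl(M) \leq \gel(M)$.
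The generating number and the ghost number are the suprema of these lengths.

Generating length is unchanged by $\Omega$, and its value on a finite direct sum is the
maximum of its values on the summands.
For a triangle $L \to M \to N \to \Omega^{-1}L$, we have the usual inequality~\cite{Chr}
\begin{equation}\label{eq:triangle}
 \gel(M) \leq \gel(L) + \gel(N) .
\end{equation}
Indeed, a composite of $\gel(L)$ ghosts out of $M$ vanishes on $L$, so it factors
through $N$ and is killed by $\gel(N)$ more ghosts.
Since $\gel(k)=1$, it follows that $\gel(M) \leq \dim_k M$.

\subsection{Minimal complete resolutions}\label{ss:resolutions}

A \dfn{minimal complete resolution} of a projective-free module $M$ is an exact complex
\[
 T: \quad \cdots \xrightarrow{\ d\ } T_1 \xrightarrow{\ d\ } T_0
 \xrightarrow{\ d\ } T_{-1} \xrightarrow{\ d\ } \cdots
\]
of free modules with $d(T) \subseteq JT$ and $T_0/d(T_1) = M$.
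One obtains it by splicing a minimal projective resolution of $M$ to a minimal
injective resolution; $M$ need not be finitely generated.
The module $M_n = T_n/d(T_{n+1}) \iso d(T_n)$ represents $\Omega^n M$.

Let $T'$ be a minimal complete resolution of $N$.
Since free modules are both projective and injective, every map $f: M \to N$
lifts to a chain map $\phi: T \to T'$.
Conversely, every chain map $\phi$ induces a map $f : M \to N$, and the map
$M_n \to N_n$ that it induces represents $\Omega^n f$.
Part~(b) below is the degree $-1$ calculation of~\cite[Proposition~2.1]{CCM},
applied to all of the modules $M_n$.

\begin{lem}\label{le:chain}
Let $\phi: T \to T'$ be a chain map of minimal complete resolutions, inducing $f: M \to N$.
\begin{enumerate}[(a)]
\item If $\phi$ is zero in some degree, then $f$ is stably trivial.
\item The map $f$ is a ghost if and only if $\phi(T) \subseteq JT'$.
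\end{enumerate}
\end{lem}

\begin{proof}
If $\phi_n=0$, then $\Omega^n f = 0$. As $\Omega$ is an equivalence, this gives~(a).

For any module $L$, the group $\hat{H}^{-1}(G,L)$ is the kernel of the norm on $L$, modulo $JL$.
The norm annihilates $M_n$, since $M_n$ embeds in $JT_{n-1}$.
So there are isomorphisms
\[
 \hat{H}^{-n-1}(G,M) \iso \hat{H}^{-1}(G,M_n) \iso M_n/JM_n \iso T_n/JT_n ,
\]
natural with respect to chain maps, and (b) follows.
\end{proof}

\section{Ghost numbers of $p$-groups}\label{se:pgroups}

We begin with the lower bound in Section~\ref{ss:lower}.
The upper bounds are proved in Sections~\ref{ss:rank2} and~\ref{ss:dihedral},
which can be read independently of each other.

\subsection{A lower bound from central elements}\label{ss:lower}

The following is a special case of a theorem in~\cite[Section~4.5]{CW}.

\begin{pro}[Christensen and Wang]\label{pr:lower}
Let $c \in G$ be central of order $a>1$, and put $t = c-1$ and $m = \lfloor a/2 \rfloor$.
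Then the ghost length of $N = A/t^m A$ is at least its radical length.
\end{pro}

\begin{proof}
Since $A$ is free over $k\langle c \rangle = k[t]/(t^a)$, the complex
\[
 \cdots \longrightarrow A \xrightarrow{\ t^{m}\ } A \xrightarrow{\ t^{a-m}\ } A
 \xrightarrow{\ t^{m}\ } A \longrightarrow \cdots
\]
is a minimal complete resolution of $N$.
Right multiplication by an element of $J$ is a chain map of this complex,
so it induces a ghost $N \to N$ by Lemma~\ref{le:chain}(b).
If $N$ has radical length $l$, then some product of $l-1$ elements of $J$ lies
outside $t^m A$. This gives a composite of $l-1$ ghosts that is a non-zero endomorphism of $N$.

On the other hand, a stably trivial endomorphism of $N$ lifts to a map $N \to A$.
The image of the lift is killed by $t^m$, so it lies in $t^{a-m}A \subseteq t^m A$,
and the endomorphism is zero.
Our composite is therefore stably non-trivial.
\end{proof}

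\subsection{Ghost number of $C_a \times C_b$}\label{ss:rank2}

We need one piece of linear algebra.
It is a weak form of the well-known fact that a module over the exterior algebra
on two generators is the sum of a free module and a module of radical length at most two.

\begin{lem}\label{le:split}
Let $H = \bigoplus_{n \in \mathbb{Z}} H_n$ be a graded vector space with operators
$\xi$ and $\eta$ of degree $-1$ such that $\xi^2 = \eta^2 = \xi\eta + \eta\xi = 0$.
Then $H = H^+ \oplus H^-$ for graded subspaces invariant under $\xi$ and $\eta$,
with $H^+_{-1} = 0$ and $H^-_2 = 0$.
\end{lem}

\begin{proof}
Choose a complement $W$ to $\xi\eta H_2 = \eta\xi H_2$ in $H_0$, and put
$U = \{ h \in H_1 \mid \xi h,\, \eta h \in W \}$.
Given $h \in H_1$, there are $u,v \in H_2$ with
$\xi h \equiv \xi\eta u$ and $\eta h \equiv \eta\xi v$ modulo $W$,
and then $h - \eta u - \xi v \in U$.
So $U$ contains a complement $V$ to $\xi H_2 + \eta H_2$ in $H_1$.
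Now take
\[
 H^+ = H_{\geq 2} \oplus (\xi H_2 + \eta H_2) \oplus \xi\eta H_2
 \quad\text{and}\quad
 H^- = V \oplus W \oplus H_{\leq -1} . \qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{th:rank2}
Suppose that $a,b \geq 3$ are powers of $p$ and that $G = C_a \times C_b$.
Then every composite of $a+b-3$ ghosts between arbitrary $kG$-modules is stably trivial, and
\[
 \lfloor a/2 \rfloor + b - 1 \leq \text{ghost number of } kG
 \leq \text{generating number of } kG \leq a+b-3 .
\]
Thus both numbers equal $b$ if $a=3$, and $b+1$ if $a=4$.
For $C_3 \times C_3$, both are $3$.
\end{thm}

\begin{proof}
Let $x$ and $y$ generate the two factors, and put $X = x-1$ and $Y = y-1$.
Then $A = k[X,Y]/(X^a,Y^b)$ and $J^{a+b-1}=0$.
The module $A/X^{\lfloor a/2 \rfloor}A$ has radical length $\lfloor a/2 \rfloor + b-1$,
so the lower bound follows from Proposition~\ref{pr:lower}.

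Let $f$ be a composite of $a+b-3$ ghosts between modules that we may take to be projective-free.
Lifting each ghost and using Lemma~\ref{le:chain}(b), we represent $f$ by a chain map
$\phi: T \to T'$ of minimal complete resolutions with $\phi(T) \subseteq J^{a+b-3}T'$.
Hence
\begin{equation}\label{eq:kills}
 \phi(J^2 T) = 0 .
\end{equation}

Write $T = A \otimes_k H$ for a graded vector space $H$.
As $T$ is minimal, there are operators $\xi$ and $\eta$ of degree $-1$ on $H$ with
\begin{equation}\label{eq:linear}
 d(1 \otimes h) \equiv X \otimes \xi h + Y \otimes \eta h \pmod{J^2 T} .
\end{equation}
Applying $d$ again gives
\[
 0 \equiv X^2 \otimes \xi^2 h + XY \otimes (\xi\eta + \eta\xi) h + Y^2 \otimes \eta^2 h
 \pmod{J^3 T} .
\]
Since $a,b \geq 3$, the elements $X^2$, $XY$ and $Y^2$ are linearly independent
modulo $J^3$, so Lemma~\ref{le:split} applies to $H$.
Let $e: T \to T$ be the projection onto $A \otimes H^+$ along $A \otimes H^-$.
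Because $H^+$ and $H^-$ are invariant under $\xi$ and $\eta$,
equation~\eqref{eq:linear} shows that $de - ed$ has image in $J^2T$.
By~\eqref{eq:kills},
\[
 d\,\phi e = \phi\, d e = \phi e\, d .
\]
So $\phi e$ is a chain map, and hence so is $\phi(1-e)$.
The first is zero in degree $-1$ and the second is zero in degree $2$.
By Lemma~\ref{le:chain}(a), each induces a stably trivial map, and $f$ is the sum of these two maps.
\end{proof}

\begin{rmk}
The proof of the upper bound extends to non-abelian groups.
Suppose that $G/[G,G] \iso C_a \times C_b$ with $a,b \geq 3$,
which holds for every non-cyclic two-generator $p$-group when $p$ is odd.
Let $x,y \in G$ lift generators of the two factors.
Then $X$ and $Y$ still give a basis of $J/J^2$, and the relations on $\xi$ and $\eta$
follow by reducing $d^2=0$ along $A \to k[X,Y]/(X,Y)^3$.
So if $kG$ has radical length $l$, then every composite of $l-2$ ghosts is stably trivial.
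\end{rmk}

\subsection{Ghost numbers of dihedral $2$-groups}\label{ss:dihedral}

Let $p=2$, let $q \geq 1$ be a power of $2$, and let
$G = D_{4q} = \langle x,y \mid x^2=y^2=1,\ (xy)^q=(yx)^q \rangle$.
With $X = x-1$ and $Y = y-1$, there is the standard
presentation~\cite[Lemma~4.11.1]{Benson}
\[
 A = k\langle X,Y \rangle / (X^2,\ Y^2,\ (XY)^q - (YX)^q) .
\]
A basis consists of the alternating words in $X$ and $Y$ of length less than $2q$,
together with the element $(XY)^q = (YX)^q$, which spans $\soc(A)$.
In particular, $A$ has radical length $2q+1$.

Call a module $L$ \dfn{alternating} if it has a vector space decomposition
$L = L_0 \oplus L_1$ with
\[
 X L_0 = 0, \qquad Y L_0 \subseteq L_1, \qquad Y L_1 = 0, \qquad X L_1 \subseteq L_0 .
\]
The two estimates in the next proof are those used in~\cite[Section~4.6]{CW}.

\begin{lem}\label{le:alternating}
If $L$ is a finitely generated alternating module with $J^{2q-1}L=0$, then $\gel(L) \leq q$.
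\end{lem}

\begin{proof}
The nilpotent operator $X+Y$ maps $L_0$ to $L_1$ and $L_1$ to $L_0$.
It therefore has a Jordan basis contained in $L_0 \cup L_1$, obtained from the usual
construction by choosing all complements to be graded.
Each Jordan chain spans an $A$-module summand.
So, by symmetry, we may assume that $L$ has a basis $u, Yu, XYu, \ldots$
of size $l \leq 2q-1$, where $Xu=0$.

The module $J/\soc(A)$ is the direct sum of $AX/\soc(A)$ and $AY/\soc(A)$.
It has generating length at most $2$ by~\eqref{eq:triangle}, since
$J \iso \Omega k$ and $\soc(A) \iso k$.
Sending $X$ to $u$ defines a surjection $AX/\soc(A) \to L$ whose kernel has dimension $2q-1-l$.
Hence $\gel(L) \leq 2 + (2q-1-l)$.
We also have $\gel(L) \leq l$, and adding these gives $2\,\gel(L) \leq 2q+1$.
\end{proof}

\begin{thm}\label{th:dihedral}
Suppose that $p=2$ and that $q \geq 1$ is a power of $2$.
For the dihedral group $D_{4q}$ of order $4q$, the ghost number and
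the generating number of $kD_{4q}$ both equal $q+1$.
\end{thm}

\begin{proof}
Apply Proposition~\ref{pr:lower} to the central involution $c = (xy)^q$.
The module $N$ is the group algebra of $G/\langle c \rangle$, which is $D_{2q}$
if $q \geq 2$ and $C_2$ if $q=1$.
Its radical length is $q+1$, and this gives the lower bound.

For the upper bound, let $M$ be finitely generated and projective-free,
with injective hull $I$.
Then $M \subseteq JI = XI + YI$, and $M$ contains $S = \soc(I) = (XY)^q I = (YX)^q I$.
Consider the subspaces
\[
 P = XI \cap (M + YI), \qquad Q = YI \cap (M + XI), \qquad M' = P + Q .
\]
If $w \in M$ is written as $u+v$ with $u \in XI$ and $v \in YI$, then $u \in P$ and $v \in Q$.
So $M \subseteq M'$.
Since $X^2=Y^2=0$, we have
\[
 XP = 0, \qquad YP \subseteq YM \subseteq M \cap Q, \qquad
 YQ = 0, \qquad XQ \subseteq XM \subseteq M \cap P .
\]
Thus $M'$ is a submodule of $JI$, and $M'/M$ is a sum of trivial modules.
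Moreover $P \cap Q = S$, because $P \cap Q$ is killed by $X$ and $Y$ and
$S \subseteq M \cap XI \cap YI$.
It follows that $L = M'/S = P/S \oplus Q/S$ is alternating.
Also $J^{2q-1}L=0$, since $J^{2q}I = S$.
By Lemma~\ref{le:alternating}, $\gel(L) \leq q$.

Now let $f$ be any ghost with domain $M$, and work in $\StMod{kG}$.
As $M'/M$ is a sum of trivial modules, $f$ vanishes on the first map of the triangle
$\Omega(M'/M) \to M \to M'$, so it extends to $M'$.
The extension agrees with $f$ on $S$, which is also a sum of trivial modules.
It therefore vanishes on $S$ and factors through $L$.
Hence $f$ followed by any $q$ ghosts is stably trivial, and $\gel(M) \leq q+1$.
\end{proof}

\end{document}
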